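\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{The longest chord and the upper diagonal\\ of the Vassiliev spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\def\nbox{\quad$\Box$}
\def\nboxm{\quad\Box}
\newcommand\pf{\noindent{\bf Proof:} }
\numberwithin{equation}{section}

\begin{document}
\maketitle \sloppy

{\footnotesize
\begin{abstract}
V.~Tourtchine showed that the first term of the Vassiliev spectral sequence for long knots in $\R^d$, $d\ge3$, vanishes along its upper diagonal. He also found the cyclic groups that appear there when only the strata of immersions are kept. We give a short proof of both results, over $\Z$ and for both parities of $d$ at once. Adding the chord from the first point of a diagram to the last is an endomorphism of a contractible complex, and its kernel equals its image. The image is therefore acyclic, and it contains every tree. The orders of the cyclic groups are then read off from the identity $\partial^2=0$ and Pascal's rule. No operads, dual complexes or homology operations are used.
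\end{abstract}
}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Long knots. Three complexes of diagrams}
A {\it long knot} is a smooth embedding $\R^1\hookrightarrow\R^d$ that is standard near infinity. V.~Vassiliev~\cite{V} constructed a spectral sequence for the cohomology of the space of long knots. Its first term is the homology of an explicit complex, denoted by $CT_*D$ in~\cite{T}. This complex is spanned by forests whose vertices lie on a line and may carry asterisks. Edges record self-intersections of a map, and asterisks record zeros of its derivative. If $i$ counts edges and asterisks together and $j$ counts vertices, then
$$
E_1^{-i,\,di-j}=H_{i,j}(CT_*D).
$$
Two smaller complexes come with $CT_*D$. The quotient $CTD$ is obtained by discarding the diagrams with asterisks. The subcomplex $CT_0D$ is spanned by the diagrams that have neither asterisks nor edges between consecutive vertices. We define all three in Section~\ref{s1}, and everything we prove is a statement about them.

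\subsection{The upper diagonal. Main results}
The bigradings $(i,i+1)$ form the {\it upper diagonal}. In $CTD$ and $CT_0D$ it is spanned by trees. The main result of V.~Tourtchine's paper~\cite[Theorems~10.1 and~10.2]{T} has two parts. First, the homology of $CT_0D$, and hence of $CT_*D$, is zero on this diagonal. Second, $H_{i,i+1}(CTD)$ is cyclic and is generated by a star-shaped tree. For even $d$ it is $\Z$ if $i=1$ and $\Z_p$ if $i=p^r$. For odd $d$ it is $\Z$ if $i=1,2$ and $\Z_p$ if $i=2p^r$. Here $p$ is a prime and $r\ge1$; the remaining groups are zero. These are Theorems~\ref{t1} and~\ref{t2} below.

The proof in~\cite{T} treats the upper and lower bounds separately. It works in the basis of alternated trees, reduces each basis tree to the star by repeatedly splitting a vertex, and bounds the order of the star from above by means of divided products. For the lower bound it identifies the dual of $CTD$ with the normalized Hochschild complex of the Poisson or Gerstenhaber operad, and uses the brace algebra identities to differentiate the iterated pre-Lie powers $\varphi^{[i]}$ of $\varphi=[x_1,x_2]$. These operations are studied further in~\cite{TDL}. Later Tourtchine proved that $CTD$ is quasi-isomorphic to the tensor product of $CT_0D$ with a complex computing $H^*(\Omega^2S^{d-1})$, see~\cite[Theorem~5.1]{T1T}. This gives another way to find the orders, once the vanishing for $CT_0D$ is known. We know of no other proofs.

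We allow diagrams to have isolated vertices, which makes the complexes contractible. Two observations then suffice.

\smallskip
1) Multiplication by the {\it longest chord}, the edge from the first vertex to the last, commutes with the differential. The resulting short exact sequence computes, in all degrees, the homology of the subcomplex in which these two vertices are connected (Proposition~\ref{pJ}).

\smallskip
2) Contraction of edges between consecutive vertices anticommutes with the differential of $CTD$; this is the part of the identity $\partial^2=0$ that is linear in the asterisks. Contracting a tree completely gives an integer. By 1), this integer determines the homology class of the tree, and its values on boundaries obey Pascal's rule. So a single computation gives the exact order.

\smallskip
Several ingredients have predecessors. Edges joining extreme vertices are central in~\cite{T}, both in the definition of alternated trees and in the reduction to the star. Our integer corresponds, up to sign, to Tourtchine's pairing with $\varphi^{[i]}$. The comparison of $CT_0D$ with $CT_*D$ is~\cite[Proposition~3.3]{T}; we include a full proof, which follows the idea given there. The description of the complexes by the cohomology rings of configuration spaces is that of D.~Sinha~\cite{S1}. The longest chord also recalls his contraction of the map from knots to immersions by means of secants~\cite{S2}. Our contribution is the exact sequence in~1) and the direct computation in~2).

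Besides elementary homological algebra we quote two classical facts: the monomial basis in the cohomology of a configuration space (Statement~\ref{basis}), and the greatest common divisor of a row of Pascal's triangle (Statement~\ref{ram}).

\subsection{Plan of the paper}
Part~\ref{P1} contains the definitions and the known facts that we need. Part~\ref{P2} contains the new argument and the proofs of the two theorems. Appendix~\ref{A} deals with binomial coefficients.

\part{Complexes of diagrams}\label{P1}
In Section~\ref{s1} we write diagrams as monomials, so that gluing two points becomes a ring homomorphism. In Section~\ref{s2} we compare $CT_0D$ with $CT_*D$.

\section{Algebras $A(j)$, $A_*(j)$. Complexes $CT_*D$, $CTD$}\label{s1}

\subsection{Diagrams as monomials}
For $j\ge1$ let $A(j)$ be the graded commutative ring with generators $\alpha_{ab}=(-1)^d\alpha_{ba}$ of degree $d-1$, where $a\ne b$ lie in $\{1,\dots,j\}$, and with relations
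\begin{equation}\label{arnold}
\alpha_{ab}^2=0,\qquad \alpha_{ab}\alpha_{bc}+\alpha_{bc}\alpha_{ca}+\alpha_{ca}\alpha_{ab}=0\quad(a,b,c\text{ distinct}).
\end{equation}
It is the cohomology ring of the configuration space of $j$ points in $\R^d$.

\begin{statement}\label{basis}
{\rm \cite{Ar,Co}} The monomials $\alpha_{a_1b_1}\cdots\alpha_{a_nb_n}$, $n\ge0$, with $a_r<b_r$ for all $r$ and $b_1<\dots<b_n$ form a $\Z$-basis of $A(j)$. \nbox
\end{statement}

The relations are symmetric, so any linear order of the indices may be used here.

Let $A_*(j)$ be obtained from $A(j)$ by adjoining graded commuting generators $\gamma_1,\dots,\gamma_j$ of degree $d-1$ with $\gamma_a^2=0$. We draw a monomial as a {\it diagram} on the points $1,\dots,j$ of the line: $\alpha_{ab}$ is an edge and $\gamma_a$ is an asterisk at $a$. Its {\it complexity} $i$ is the number of factors, and its {\it bigrading} is $(i,j)$. An edge joining $k$ and $k+1$ is {\it short}. A point with no edge and no asterisk is {\it idle}.

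The relations preserve the complexity, the set of asterisks, and the partition of the points into connected components. Hence $A_*(j)$ is a direct sum indexed by these data. A basis monomial with $c$ components is a forest and has $j-c$ edges. A graph with $c$ components and a circuit has more edges, so it is zero. Thus $A(j)$ is the group spanned by forests modulo the 3-term relations, and likewise for $A_*(j)$.

The next lemma is a form of the well known deletion--contraction principle.

\begin{lemma}\label{div}
Let $a\ne b$. Write $A(j)$ or $A_*(j)$ as $U\oplus V$, where $U$ is spanned by the diagrams with $a$ and $b$ in different components and $V$ by the others. Multiplication by $\alpha_{ab}$ is zero on $V$ and maps $U$ isomorphically onto $V$. \nbox
\end{lemma}

\pf The asterisks play no role. Use Statement~\ref{basis} for an order in which $a$ is first and $b$ is second. In a basis forest the earliest point of each component is its only point with no edge to an earlier one. So $b$ is connected to $a$ exactly when the edge $\alpha_{ab}$ is present. Adding this edge is a bijection from the basis of $U$ to the basis of $V$, and $\alpha_{ab}^2=0$. \nbox

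\subsection{The differential}
Put $\alpha_{aa}=\gamma_a$ in $A_*(j)$, and $\alpha_{aa}=0$ in $A(j)$. For $1\le k<j$ let $f_k:\{1,\dots,j\}\to\{1,\dots,j-1\}$ be the monotone surjection that identifies $k$ with $k+1$. The {\it gluing} $\partial_k:A_*(j)\to A_*(j-1)$ is the ring homomorphism
$$
\partial_k\alpha_{ab}=\alpha_{f_k(a)f_k(b)},\qquad a\le b.
$$
The only relation to check is the 3-term relation for $k$, $k+1$, $c$. It goes to $\gamma_k\alpha_{kc'}+\alpha_{c'k}\gamma_k=0$, where $c'=f_k(c)$. Setting the asterisks to zero gives $\partial_k:A(j)\to A(j-1)$. For $k<l$ we have $\partial_k\partial_l=\partial_{l-1}\partial_k$, so
$$
\partial=\sum_{k=1}^{j-1}(-1)^{k-1}\partial_k
$$
is a differential on $A_*=\bigoplus_{j\ge1}A_*(j)$ and on $A=\bigoplus_{j\ge1}A(j)$. It preserves the complexity. A superscript $i$ will denote the part of complexity $i$.

\begin{definition}
{\rm The subcomplexes $CT_*D\subset A_*$ and $CTD\subset A$ are spanned by the diagrams without idle points. The subgroup $CT_0D\subset CT_*D$ is spanned by those that also have no asterisks and no short edges.} \nbox
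\end{definition}

These are the complexes of~\cite{T}: the orienting monomial used there is our monomial preceded by the symbols of the points, listed from left to right. We omit the empty diagram, which has complexity zero.

\subsection{Idle points}
\begin{lemma}\label{contr}
The complexes $A^i$ and $A^i_*$ are contractible for all $i\ge0$. \nbox
\end{lemma}

\pf For $x$ on $j$ points let $x^+$ be $x$ with an idle point added on the right. Then $\partial(x^+)=(\partial x)^++(-1)^{j-1}x$, so $x\mapsto(-1)^{j-1}x^+$ is a contracting homotopy. \nbox

\begin{lemma}\label{idle}
Let $y\in A_*$ be a combination of diagrams whose first and last points are not idle. If $\partial y$ lies in $CT_*D$, then it is a boundary in $CT_*D$. The same holds for $A$ and $CTD$. \nbox
\end{lemma}

\pf Write $y=y'+y''$, where $y''$ collects the diagrams with an idle point. If the point $k$ of such a diagram is idle, then $1<k<j$. The gluings $\partial_{k-1}$ and $\partial_k$ both erase this point and cancel in $\partial$, while the other gluings leave it idle. So $\partial y''$ is a combination of diagrams with idle points. It also equals $\partial y-\partial y'$, which has none. Hence $\partial y''=0$ and $\partial y=\partial y'$. \nbox

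\section{Complex $CT_0D$}\label{s2}

\begin{proposition}\label{pT0}
{\rm \cite{T}} $CT_0D$ is a subcomplex of $CT_*D$, and the inclusion is a quasi-isomorphism. \nbox
\end{proposition}

\pf On $A_*$ write $\partial=\partial'+\partial''$, where $\partial'$ preserves the number of asterisks and $\partial''$ raises it by one. Thus $\partial''$ is the signed sum of the ways to turn a short edge with no asterisk at its ends into an asterisk. This makes $CT_*D$ a double complex, finite in each complexity. We will prove the following.

\smallskip
$(*)$ Every $\partial''$-cycle in $CT_*D$ is $\partial''$-homologous to a combination of diagrams without asterisks and short edges.

\smallskip
\noindent Such diagrams are $\partial''$-cycles, and every $\partial''$-boundary consists of diagrams with asterisks. So $(*)$ says that $CT_0D$ is the kernel of $\partial''$ on the part without asterisks, and that there is no other $\partial''$-homology. The first fact shows that $\partial'$ preserves $CT_0D$. The second shows that $CT_*D/CT_0D$ is acyclic for $\partial''$, and hence for $\partial$.

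To prove $(*)$, {\it unfold} a diagram by replacing each point that carries an asterisk with two consecutive points of the same component. This gives a partition $\pi$ of some set $\{1,\dots,m\}$, which $\partial''$ does not change. Hence $(A_*,\partial'')$ is a direct sum of complexes $C(\pi)$, and $CT_*D$ is the sum of those for which $\pi$ has no one-element block. We prove $(*)$ for every $C(\pi)$ by induction on the complexity, which is $m$ minus the number of blocks. In complexity zero there is nothing to prove. Otherwise choose a block with least element $a$ and greatest element $b>a$.

If $b=a+1$, the corresponding component is either a single short edge or a single asterisk. The part of $\partial''$ that turns the first into the second is bijective. So $C(\pi)$ is the cone of an isomorphism and is acyclic.

If $b>a+1$, let $\pi'$ run over the partitions obtained by cutting the block into two parts that separate $a$ from $b$. In any diagram of $C(\pi)$ or $C(\pi')$ the elements $a$ and $b$ come from two different points. By Lemma~\ref{div}, multiplication by the edge joining these points is an isomorphism
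$$
\bigoplus_{\pi'}C(\pi')\longrightarrow C(\pi).
$$
Since $b>a+1$, the new edge can be short only if one of its ends has an asterisk. Therefore the isomorphism commutes with $\partial''$, and it preserves the property of having neither asterisks nor short edges. The induction hypothesis for the $C(\pi')$ gives $(*)$ for $C(\pi)$. \nbox

\part{Homology in the bigradings $(i,i+1)$}\label{P2}
Section~\ref{s3} introduces the longest chord and proves the vanishing theorem. Section~\ref{s4} finds the cyclic groups for $CTD$; it does not use Section~\ref{s2}.

\section{The longest chord. Upper diagonal of $CT_0D$ and $CT_*D$}\label{s3}

Define an operator $\lambda$ on $A$ and on $A_*$ by
$$
\lambda x=\alpha_{1j}\,x\qquad\text{for $x$ on $j$ points}.
$$
Every gluing is a ring homomorphism that sends $\alpha_{1j}$ to $\alpha_{1,j-1}$. Hence $\lambda$ commutes with $\partial$. Denote its kernels by $J\subset A$ and $J_*\subset A_*$.

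For $j\ge2$, Lemma~\ref{div} says that the kernel and the image of $\lambda$ coincide: both are spanned by the diagrams whose first and last points lie in the same component. In particular they contain all trees on the $j$ points. For $j=1$ the kernel and the image in $A_*(1)=\Z\oplus\Z\gamma_1$ are both $\Z\gamma_1$. The only exception is $A(1)=\Z$, which has complexity zero and on which $\lambda=0$.

\begin{proposition}\label{pJ}
The complex $J_*$ is acyclic. The group $H_{i,j}(J)$ is $\Z$ if $j=i+1$, $i\ge0$, and is zero otherwise. \nbox
\end{proposition}

\pf For every $i\ge0$ we have just obtained an exact sequence of complexes
$$
0\longrightarrow J^i\longrightarrow A^i\stackrel{\lambda}{\longrightarrow}J^{i+1}\longrightarrow0.
$$
Its middle term is contractible by Lemma~\ref{contr}, so $H_{i+1,j+1}(J)\simeq H_{i,j}(J)$. The same holds for $J_*$. Finally, $J_*^0=0$, and $J^0$ is a single copy of $\Z$ at $j=1$. \nbox

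\begin{theorem}\label{t1}
For $i\ge1$ and $j\le i+1$ one has $H_{i,j}(CT_0D)=H_{i,j}(CT_*D)=0$. \nbox
\end{theorem}

\pf By Proposition~\ref{pT0} it is enough to show that every $x\in CT_0D$ of such a bigrading is a boundary in $CT_*D$. A forest with $i$ edges has at least $i+1$ points. So we may assume $j=i+1$, and then $x$ is a cycle and a combination of trees. Thus $x\in J_*$, and Proposition~\ref{pJ} gives $x=\partial y$ with $y\in J_*$. Now apply Lemma~\ref{idle}. \nbox

\section{Contraction of short edges. Upper diagonal of $CTD$}\label{s4}

\subsection{The integer $\eps$}
Identify all the asterisks $\gamma_a$ with a single element $\gamma$. This turns $A_*$ into a quotient complex $A\oplus\gamma A$, whose differential commutes with left multiplication by $\gamma$. On $x\in A$ this differential has the form $\partial x+\gamma\,\delta x$, where from now on $\partial$ is the differential of $A$. Its square is zero, so
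\begin{equation}\label{anti}
\partial\delta+\delta\partial=0.
\end{equation}
The operator $\delta$ contracts short edges. Explicitly, $\delta=\sum_k(-1)^{k-1}\delta_k$, where
$$
\delta_k(\alpha_{k,k+1}\,y)=\partial_ky,\qquad\delta_ky=0
$$
for every monomial $y$ without the edge $\alpha_{k,k+1}$.

\begin{definition}
{\rm For $x\in A^i(j)$, $j>i$, put $\eps(x)=\delta^ix\in A^0(j-i)=\Z$.} \nbox
\end{definition}

\begin{example}\label{star}
{\rm The {\it star} $Z_i=\alpha_{12}\alpha_{13}\cdots\alpha_{1,i+1}$ has one short edge, and $\delta Z_i=Z_{i-1}$. Hence $\eps(Z_i)=1$.} \nbox
\end{example}

Put $\kappa=(-1)^d$, and let $\binom ik_\kappa$ be the Gaussian binomial coefficient, see Appendix~\ref{A}. Write $x|y$ for the product of $x$ and $y$ with all the points of $y$ placed to the right of those of $x$.

\begin{lemma}\label{leps}
Let $F$ be a forest with $i$ edges and two components. If $F=x|y$, where $x$ and $y$ are trees with $k$ and $l$ edges, then
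$$
\eps(\partial F)=(-1)^k\binom{k+l}{k}_{\!\kappa}\eps(x)\,\eps(y).
$$
If neither component lies entirely to the left of the other, then $\eps(\partial F)=0$. \nbox
\end{lemma}

\pf The map $\partial:A^0(2)\to A^0(1)$ is the identity of $\Z$. So~\eqref{anti} gives $\eps(\partial F)=(-1)^i\eps(F)$.

Colour the points of $F$ according to their component. Contracting a short edge preserves the number of changes of colour along the line. After $i$ contractions two points remain, with one change. Hence $\eps(F)=0$ unless $F$ has exactly one change of colour. This is the second assertion.

In $x|y$ the points of $y$ are shifted by $k+1$, and moving an edge of $y$ past $x$ costs the sign $(-1)^{k(d-1)}$. Therefore
$$
\delta(x|y)=(\delta x)|y-\kappa^k\,x|(\delta y).
$$
By induction on $k+l$ and Pascal's rule~\eqref{pascal}, this gives $\eps(x|y)=(-1)^l\binom{k+l}k_\kappa\eps(x)\eps(y)$. \nbox

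\subsection{The cyclic groups}

\begin{theorem}\label{t2}
For $i\ge1$ the group $H_{i,i+1}(CTD)$ is cyclic and is generated by $Z_i$. Every tree $x$ with $i$ edges is homologous to $\eps(x)Z_i$. The group is
$$
\text{for even $d$:}\quad
\begin{cases}
\Z,&i=1;\\
\Z_p,&i=p^r;\\
0,&\text{otherwise;}
\end{cases}
\qquad\qquad
\text{for odd $d$:}\quad
\begin{cases}
\Z,&i=1,\,2;\\
\Z_p,&i=2p^r;\\
0,&\text{otherwise,}
\end{cases}
$$
where $p$ is a prime and $r\ge1$. \nbox
\end{theorem}

\pf Let $T=A^i(i+1)$ be the group spanned by the trees, and let $B\subset T$ be the subgroup of boundaries of $CTD$. All elements of $T$ are cycles, so the group in question is $T/B$.

By Proposition~\ref{pJ} we have $T/\partial J^i(i+2)\simeq\Z$. The group $J^i(i+2)$ is spanned by two-component forests with both extreme points in the same component, so $\eps$ vanishes on $\partial J^i(i+2)$ by Lemma~\ref{leps}. Since $\eps(Z_i)=1$, the induced map $\Z\to\Z$ is onto, and hence bijective. Thus the kernel of $\eps:T\to\Z$ is $\partial J^i(i+2)$, which lies in $B$ by Lemma~\ref{idle}. It follows that $\eps$ induces an isomorphism
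$$
T/B\simeq\Z/\eps(B),
$$
which sends $Z_i$ to $1$.

The group $B$ is spanned by the boundaries of two-component forests in which each component has an edge. By Lemma~\ref{leps}, $\eps(B)$ lies in the ideal generated by the numbers $\binom ik_\kappa$, $0<k<i$. The forests $Z_k|Z_{i-k}$ show that it is the whole of this ideal. Lemma~\ref{gcd} now gives the stated groups. \nbox

\begin{remark}
{\rm The three complexes consist of free abelian groups and, for $i\ge1$, have no homology with $j\le i$. So if $H$ is one of the integral groups of bigrading $(i,i+1)$ found above, the corresponding group with coefficients in an abelian group $G$ is $H\otimes G$. For the dual complex it is ${\rm Hom}(H,G)$. In particular, the upper diagonal of the Vassiliev spectral sequence vanishes for all coefficients, in homology as well as in cohomology.} \nbox
\end{remark}

\appendix
\part*{Appendix}

\section{Binomial coefficients for $\kappa=\pm1$}\label{A}
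Let $u$ and $v$ be variables with $vu=\kappa uv$. Define $\binom{k+l}k_\kappa$ as the coefficient of $u^kv^l$ in $(u+v)^{k+l}$; it is zero if $k$ or $l$ is negative. Multiplying by $u+v$ on the left gives Pascal's rule
\begin{equation}\label{pascal}
\binom{k+l}{k}_{\!\kappa}=\binom{k+l-1}{k-1}_{\!\kappa}+\kappa^k\binom{k+l-1}{k}_{\!\kappa},\qquad k+l\ge1.
\end{equation}
Let $g_\kappa(i)\ge0$ be the generator of the ideal of $\Z$ generated by the $\binom ik_\kappa$, $0<k<i$. In particular $g_\kappa(1)=0$.

\begin{statement}\label{ram}
{\rm \cite{R}} For $m\ge2$ the greatest common divisor of $\binom m1,\dots,\binom m{m-1}$ is $p$ if $m$ is a power of a prime $p$, and is $1$ otherwise. \nbox
\end{statement}

\begin{lemma}\label{gcd}
One has $g_1(1)=0$ and $g_1(p^r)=p$. One has $g_{-1}(1)=g_{-1}(2)=0$ and $g_{-1}(2p^r)=p$. Here $p$ is a prime and $r\ge1$. All other values $g_{\pm1}(i)$, $i\ge1$, are equal to $1$. \nbox
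\end{lemma}

\pf For $\kappa=1$ this is Statement~\ref{ram}. For $\kappa=-1$ we have $(u+v)^2=u^2+v^2$, and $u^2$, $v^2$ are central. Hence $(u+v)^{2m}=(u^2+v^2)^m$, so $g_{-1}(2m)=g_1(m)$. The coefficient of $u^{2m}v$ in $(u^2+v^2)^m(u+v)$ is $1$, so $g_{-1}(2m+1)=1$ for $m\ge1$. \nbox

\begin{thebibliography}{9}

\bibitem{Ar} V.~I.~Arnol'd. The cohomology ring of the colored braid group. {\it Math. Notes} {\bf 5} (1969), 138--140.

\bibitem{Co} F.~R.~Cohen. The homology of ${\mathcal C}_{n+1}$-spaces, $n\ge0$. In: F.~R.~Cohen, T.~J.~Lada, J.~P.~May, {\it The homology of iterated loop spaces}, Lecture Notes in Math. {\bf 533}, Springer, 1976.

\bibitem{R} B.~Ram. Common factors of $n!/m!(n-m)!$, $(m=1,2,\dots,n-1)$. {\it J. Indian Math. Club (Madras)} {\bf 1} (1909), 39--43.

\bibitem{S1} D.~Sinha. The topology of spaces of knots. arXiv:math/0202287.

\bibitem{S2} D.~Sinha. Operads and knot spaces. {\it J. Amer. Math. Soc.} {\bf 19} (2006), 461--486.

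\bibitem{T} V.~Tourtchine. On the other side of the bialgebra of chord diagrams. {\it J. Knot Theory Ramifications} {\bf 16} (2007), 575--629. arXiv:math/0411436. We follow the numbering of the arXiv version.

\bibitem{TDL} V.~Tourtchine. Dyer--Lashof--Cohen operations in Hochschild cohomology. {\it Algebr. Geom. Topol.} {\bf 6} (2006), 875--894. arXiv:math/0504017.

\bibitem{T1T} V.~Tourtchine. What is one-term relation for higher homology of long knots. {\it Mosc. Math. J.} {\bf 6} (2006), 169--194. arXiv:math/0510667.

\bibitem{V} V.~A.~Vassiliev. Cohomology of knot spaces. In: {\it Theory of singularities and its applications}, Adv. Soviet Math. {\bf 1}, Amer. Math. Soc., 1990, 23--69.

\end{thebibliography}

\end{document}
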